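\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Quasilinear Schr\"odinger equations]
{Quasilinear Schr\"odinger equations with small data and quadratic
interactions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marzuola, Metcalfe and Tataru
that general quasilinear Schr\"odinger equations are locally well-posed
for small data in $l^1H^s$, in its full range of exponents. The only
dispersive input is one $L^2$ bound for the linearized equation. The
solution is then assembled by a Newton iteration which takes in one
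dyadic piece of the data at each step. No paradifferential calculus and
no estimates in local energy spaces are needed, and uniqueness turns
out to be unconditional.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{eq:a}
\left\{\begin{array}{l}
iu_t+g^{kl}(u,\nabla u)\p_k\p_l u=F(u,\nabla u),\qquad
u:\R\times\R^d\to\C^m,\\[4pt]
u(0)=u_0,
\end{array}\right.
\end{equation}
for small, rough data. The metric $g$ takes values in $\R^{d\times d}$.
Both $g$ and $F$ are smooth in the real sense, so they may involve
complex conjugates, and
\[
g(0)=I_d,\qquad F(y,z)=O(|y|^2+|z|^2)\quad\text{as }(y,z)\to0 .
\]
Under the same hypotheses we treat the equation
\begin{equation}\label{eq:b}
\left\{\begin{array}{l}
iu_t+\p_k g^{kl}(u)\p_l u=F(u,\nabla u),\\[4pt]
u(0)=u_0,
\end{array}\right.
\end{equation}
whose metric does not involve the gradient.

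For these problems Sobolev regularity has to be supplemented by decay.
Linearization produces a first order term $V\cdot\nabla v$. By the work
of Mizohata \cite{Miz}, an $L^2$ bound then requires an integrability
condition on $V$ along rays, which an $H^s$ bound on $u$ does not
provide. The first general results, due to Kenig, Ponce and Vega
\cite{KPV2} and to Kenig, Ponce, Rolvung and Vega \cite{KPRV}, hold for
large data in weighted spaces of high regularity. Marzuola, Metcalfe
and Tataru \cite{MMT1} lowered the regularity for small data, and
replaced the weights by a translation invariant summability condition.

Their method was extended to cubic interactions in \cite{MMT2}, to
large data in \cite{MMT3}, and to large data with indefinite metrics by
Pineau and Taylor \cite{PT}. All these proofs combine a
paradifferential reduction with multilinear estimates in local energy
spaces. A more elementary energy method was found by Shao and Zhou
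\cite{SZ}. For quadratic interactions it works in weighted spaces and
asks for one more derivative, so it does not recover the theorem of
\cite{MMT1}.

To state that theorem, let $\varphi$ be a smooth radial function, equal
to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. With $D=-i\nabla$,
put
\[
S_{\le j}=\varphi(2^{-j}D),\qquad S_0=S_{\le0},\qquad
S_j=S_{\le j}-S_{\le j-1}\quad(j\ge1).
\]
Let $\Q_j$ be the grid of dyadic cubes of side $2^j$, and define
\[
\|u\|_{l^1_jL^2}=\sum_{Q\in\Q_j}\|u\|_{L^2(Q)},\qquad
\|u\|_{l^1H^s}^2=\sum_{j\ge0}2^{2js}\|S_ju\|_{l^1_jL^2}^2 .
\]
Smooth cutoffs to the cubes, as used in \cite{MMT1}, give equivalent
norms. Note that $l^1H^s\subset H^s$.

\begin{thm}\label{thm:main}
a) If $s>\frac d2+3$, then \eqref{eq:a} is well-posed on $I=[0,1]$ for
data in a ball $\|u_0\|_{l^1H^s}\le\epsilon_0$ of sufficiently small
radius $\epsilon_0>0$.

b) If $s>\frac d2+2$, then so is \eqref{eq:b}.
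\end{thm}

Here well-posedness stands for three assertions.
\begin{itemize}
\item There is a solution $u\in C(I;l^1H^s)$, and
$\|u\|_{L^\infty l^1H^s}\lesssim\|u_0\|_{l^1H^s}$.
\item Every solution in $C([0,T];H^s)$, $T\le1$, with data $u_0$
coincides with $u$.
\item The map $u_0\mapsto u$ is continuous from the ball into
$C(I;l^1H^s)$.
\end{itemize}
The first and third are as in \cite{MMT1}, and the second is stronger.
In \cite{MMT1} uniqueness is asserted in $C(I;l^1H^s)$ for large $s$,
and otherwise in an auxiliary space $l^1X^s$ in which the solutions are
constructed. We neither use that space nor reprove the bounds in it.

Our proof has two ingredients. The first is an $L^2$ bound for the
linearized equation, Proposition~\ref{prop:L2}. Local smoothing is used
inside its proof and nowhere else. By commuting with derivatives and
cutoffs we deduce that a linear wave of frequency about $2^j$ stays
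summable over cubes of side $2^j$. This crude deduction loses $d+1$
derivatives.

The second ingredient is a Newton iteration, whose $j$-th step solves
one linear equation with data $S_ju_0$. Such schemes tolerate a loss of
derivatives, but usually at the price of extra regularity. Here we
measure the $j$-th correction in a norm which gives each derivative the
weight $2^{-j}$. The loss then costs no power of $2^j$, and we reach
the exponents of \cite{MMT1}. The nonlinear error is estimated by the
chain rule, and both parts of the theorem are proved at once.

Both ingredients have a history. The multiplier in
Section~\ref{sec:smoothing} is of the kind introduced by Doi
\cite{Doi}. Weights depending on a single coordinate appear in
\cite{MMT1}. Adding them over the coordinates, and adapting them to the
solution, is done in \cite{SZ}. Norms like the norm $M$ below go back
to \cite{KPV1}, and artificial viscosity, which we need only for linear
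equations, is used in \cite{KPV2}. The iteration is H\"ormander's
\cite{Hor}, in the dyadic form given by Baldi and Haus \cite{BH}. They
also sum the corrections as in Lemma~\ref{lem:Z}(c), though we do not
use their abstract theorem. Nash--Moser methods were applied to smooth
solutions of quasilinear Schr\"odinger equations by Poppenberg
\cite{Pop}. Our last step is the usual frequency envelope argument, as
in \cite{MMT1}. What we add is the observation that, in the rescaled
norms, these tools suffice at low regularity.

Apart from the inequalities of Sobolev and Bernstein, we quote two
textbook facts.
\begin{itemize}
\item If $G$ is smooth, $G(0)=0$ and $\tau>\frac d2$, then
$\|G(U)\|_{H^\tau}\lesssim\|U\|_{H^\tau}$ on bounded subsets of
$H^\tau$ \cite[Lemma A.9]{Tao}.
\item Let $\Psi^\tau$ denote the pseudodifferential operators with
scalar symbols in $S^\tau_{1,0}$. Then
$\Psi^\tau\Psi^{\tau'}\subset\Psi^{\tau+\tau'}$,
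$[\Psi^\tau,\Psi^{\tau'}]\subset\Psi^{\tau+\tau'-1}$ and
$(\Psi^\tau)^*=\Psi^\tau$, and $\Psi^0$ acts boundedly on $L^2$. All
bounds depend only on finitely many symbol seminorms
\cite[Chapter VI]{Stein}.
\end{itemize}

Section~\ref{sec:spaces} introduces our norms, and
Section~\ref{sec:nonlinear} contains the nonlinear and commutator
estimates. The $L^2$ bound is proved in Section~\ref{sec:smoothing},
and the theorem in Section~\ref{sec:proof}.

\section{Function spaces and notations}\label{sec:spaces}

Put $r=3$ for \eqref{eq:a} and $r=2$ for \eqref{eq:b}, so that in both
cases $s>\frac d2+r$. We fix a real number $\sigma$ and integers $n,N$
with
\[
\tfrac d2<\sigma<s-r,\qquad n\ge s+1,\qquad N=n+r+d .
\]
We write $\nabla^{\le p}u$ for the list of spatial derivatives of $u$
of order at most $p$, and $\|\cdot\|_\infty$ for the supremum norm on
$I\times\R^d$. Implicit constants may depend on $d,m,s,g,F$ and on the
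number of derivatives involved, but never on the dyadic indices.

\subsection{The $Z^p_j$ spaces}

For integers $j,p\ge0$ set
\[
\|v\|_{H^p_j(\Omega)}=\sum_{|\alpha|\le p}2^{-j|\alpha|}
\|\p^\alpha v\|_{L^2(\Omega)},\qquad
\|v\|_{Z^p_j}=\sum_{Q\in\Q_j}\sup_{t\in I}\|v(t)\|_{H^p_j(Q)},
\]
where $\Omega$ is omitted if it equals $\R^d$. The space $Z^p_j$
consists of those $v\in C(I;H^p)$ for which the second norm is finite.
Functions of $x$ alone are regarded as constant in time.

Translation increases the $Z^0_j$ norm by a factor of at most $2^d$.
Hence convolution with an $L^1$ function is bounded on $Z^0_j$, and the
same holds for $l^1_jL^2$. Since the grids are nested, we also have
$\|v\|_{Z^0_k}\le\|v\|_{Z^0_j}$ for $k\ge j$.

\begin{lemma}\label{lem:Z}
a) For all $p\ge0$,
\begin{equation}\label{sob}
\sum_{Q\in\Q_j}\|\nabla^pv\|_{L^\infty(I\times Q)}
\lesssim2^{j(p+\frac d2)}\|v\|_{Z^{p+d}_j}.
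\end{equation}

b) Let $p,q\ge0$. If $\hat v$ is supported in $|\xi|\le2^{j+1}$, then
$\|v\|_{Z^p_j}\lesssim\|v\|_{Z^0_j}$. For arbitrary $v$,
\begin{equation}\label{highfreq}
\|S_kv\|_{Z^p_k}\lesssim2^{-q(k-j)}\|v\|_{Z^q_j},\qquad k\ge j .
\end{equation}

c) If the right hand side is finite, then $\sum v_j$ converges in
$C(I;l^1H^s)$ and
\begin{equation}\label{sum}
\Big\|\sum_jv_j\Big\|_{L^\infty l^1H^s}^2\lesssim
\sum_j2^{2js}\|v_j\|_{Z^N_j}^2 .
\end{equation}
\end{lemma}

\begin{proof}
a) Apply the embedding $H^d\subset L^\infty$, rescaled, on subcubes of
side $2^{-j}$.

b) The first claim follows by differentiating the kernel in
$v=S_{\le j+1}v$. It reduces \eqref{highfreq} to the case $p=0$, which
is clear for $k=0$. For $k\ge1$ the symbol of $S_k$ vanishes near the
origin, so
\begin{equation}\label{rep}
S_kv=2^{-kq}\sum_{|\alpha|=q}\gamma_{k,\alpha}*\p^\alpha v,\qquad
\|\gamma_{k,\alpha}\|_{L^1}\lesssim1 .
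\end{equation}
Thus $\|S_kv\|_{Z^0_k}\lesssim2^{-kq}\|\nabla^qv\|_{Z^0_j}$, as
required.

c) For $k<j$ the Cauchy--Schwarz inequality gives, at each time,
\[
\|S_kv_j(t)\|_{l^1_kL^2}\lesssim\|v_j(t)\|_{l^1_kL^2}
\le2^{(j-k)\frac d2}\|v_j(t)\|_{l^1_jL^2}.
\]
For $k\ge j$ we use \eqref{highfreq} with $q=N$. As $s-\frac d2$ and
$N-s$ both exceed $1$,
\[
2^{ks}\|S_kv_j(t)\|_{l^1_kL^2}\lesssim
2^{-|j-k|}\,2^{js}\|v_j\|_{Z^N_j},
\]
and Young's inequality yields \eqref{sum}. Each $v_j$ belongs to
$C(I;l^1H^s)$, because the $Z^N_j$ norm of $v_j(t)-v_j(t')$ tends to
zero as $t'\to t$, by dominated convergence.
\end{proof}

\subsection{The control norm}

Integrability along rays will be expressed by
\[
\|b\|_M=\sum_{\mu=1}^d\int_\R
\sup\{|b(t,x)|:\ t\in I,\ |x_\mu-y|\le1\}\,dy ,
\]
and the quantity that we must keep small is
\[
\|w\|_*=\|w\|_{L^\infty H^{\sigma+r}}+\|\nabla^{\le r-1}w\|_M .
\]
This norm is translation invariant, so
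$\|S_{\le j}w\|_*\lesssim\|w\|_*$. Moreover
\begin{equation}\label{control}
\|v\|_*\lesssim2^{j(\sigma+r)}\|v\|_{Z^N_j}.
\end{equation}
For the Sobolev norm this is interpolation between $L^2$ and $H^N$. For
the other term, a cube $Q\in\Q_j$ meets the slab $|x_\mu-y|\le1$ only
when $y$ lies in an interval of length $2^j+2$. Hence
$\|b\|_M\lesssim2^j\sum_Q\|b\|_{L^\infty(I\times Q)}$, and \eqref{sob}
gives the factor $2^{j(\frac d2+r)}$.

\section{Multilinear and nonlinear estimates}\label{sec:nonlinear}

In \eqref{eq:b} we expand the divergence and absorb the quadratic term
$(\p_kg^{kl}(u))\p_lu$ into $F$. Both equations then read
\[
P(u):=iu_t+g^{kl}(\nabla^{\le r-2}u)\p_k\p_lu-F(u,\nabla u)=0,
\]
and we may replace $g$ by its symmetric part. The linearization of $P$
at $w$ has the form
\begin{equation}\label{L}
L=i\p_t+g^{kl}\p_k\p_l+V^l\p_l+W,\qquad g=I_d+h,
\end{equation}
where $h$ is real and symmetric, and the values of $V^l$ and $W$ are
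real-linear maps of $\C^m$. For $L=P'(w)$ the coefficients
\begin{equation}\label{coef}
h=h(\nabla^{\le r-2}w),\qquad V=V(\nabla^{\le r-1}w),\qquad
W=W(\nabla^{\le r}w)
\end{equation}
are smooth functions of the listed arguments and vanish at the origin.
Indeed, $\nabla^2w$ enters $V$ only when $g$ depends on the gradient,
that is, when $r=3$. The size of an operator \eqref{L} is measured by
\[
[L]=\big\||h|+|\nabla h|+|V|\big\|_M+\|h\|_{L^\infty H^{\sigma+2}}
+\|V\|_{L^\infty H^{\sigma+1}}+\|W\|_\infty .
\]

\begin{lemma}\label{lem:coef}
If $\|w\|_*\le\epsilon\le1$, then $[P'(w)]\lesssim\epsilon$. If also
$\hat w$ is supported in $|\xi|\le2^{j+1}$, then
\begin{equation}\label{smoothcoef}
\|\nabla^{p+2}h\|_\infty+\|\nabla^{p+1}V\|_\infty+\|\nabla^pW\|_\infty
\lesssim\epsilon2^{jp},\qquad p\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\nabla^{\le r}w\|_\infty\lesssim\epsilon$. By \eqref{coef},
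$|h|+|\nabla h|+|V|\lesssim|\nabla^{\le r-1}w|$ pointwise, which bounds
the $M$ norm. The Sobolev norms are bounded by the composition estimate
quoted in the introduction. Finally, $(\nabla^2h,\nabla V,W)$ is a
smooth function of $\nabla^{\le r}w$ vanishing at the origin. This
bounds $W$, and gives \eqref{smoothcoef} by Bernstein's inequality and
the chain rule.
\end{proof}

The error in a Newton step from $u$ to $u+v$, with the linearization
taken at $w$, is
\begin{equation}\label{error}
\begin{split}
e(u,w,v)&=P(u+v)-P(u)-P'(w)v\\
&=\int_0^1\big(P'(u+\theta v)-P'(w)\big)v\,d\theta .
\end{split}
\end{equation}

\begin{lemma}\label{lem:error}
a) Let $\epsilon\le1$, and suppose that for $0\le p\le n+r$
\[
\|\nabla^pu\|_\infty\le\epsilon2^{j\max(p-r,0)},\qquad
\|\nabla^pv\|_\infty\le\epsilon2^{j(p-r)} .
\]
Then $\|e(u,S_{\le j}u,v)\|_{Z^n_j}\lesssim\epsilon\|v\|_{Z^N_j}$.

b) At a fixed time, $\|e(u,u,v)\|_{L^2}\le C\|v\|_{L^2}$, where $C$
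depends on upper bounds for the $H^s$ norms of $u$ and $v$.
\end{lemma}

\begin{proof}
Put $z=u+\theta v-w$. By \eqref{coef} and the fundamental theorem of
calculus, the integrand in \eqref{error} is a finite sum of terms
\begin{equation}\label{terms}
G(\nabla^{\le r}w,\nabla^{\le r}z)\,[\p^\alpha z,\p^\beta v],\qquad
|\alpha|+|\beta|\le r,
\end{equation}
where $G$ is smooth, with values in the real-bilinear maps.

a) Up to constants, $w=S_{\le j}u$ obeys the bounds assumed for $u$.
Likewise $z=(1-S_{\le j})u+\theta v$ obeys those assumed for $v$,
because \eqref{rep} implies
$\|(1-S_{\le j})f\|_\infty\lesssim2^{-jq}\|\nabla^qf\|_\infty$ for
$q\ge0$. Thus, for $p\le n$, the factors in \eqref{terms} satisfy
\[
\big\|\nabla^p\big(G(\nabla^{\le r}w,\nabla^{\le r}z)\big)\big\|_\infty
\lesssim2^{jp},\qquad
\|\nabla^p\p^\alpha z\|_\infty\lesssim\epsilon2^{j(p+|\alpha|-r)},
\]
and $\|\p^\beta v\|_{Z^n_j}\lesssim2^{j|\beta|}\|v\|_{Z^N_j}$. Since
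$|\alpha|+|\beta|\le r$, the Leibniz rule gives the claim.

b) Now $z=\theta v$, and the factor $G$ is bounded. We take the Fourier
transform and use
$|\xi|^{|\alpha|}|\zeta|^{|\beta|}\le\la\xi\ra^r+\la\zeta\ra^r$. By
Young's inequality,
\[
\|\p^\alpha v\otimes\p^\beta v\|_{L^2}\lesssim
\|\la\xi\ra^r\hat v\|_{L^1}\|v\|_{L^2}\lesssim\|v\|_{H^s}\|v\|_{L^2}.
\qedhere
\]
\end{proof}

We also need two commutator bounds with rough coefficients. Let
$\Lambda=\la D\ra=(1-\Delta)^{1/2}$ and $R_\mu=D_\mu\Lambda^{-1}$.

\begin{lemma}\label{lem:comm}
There are Fourier multipliers $K^{klq}_\mu\in\Psi^1$ such that, for
scalar functions $b$,
\begin{align}
\big\|(b-\Lambda^{\frac12}b\Lambda^{-\frac12})\Lambda\big\|_{L^2\to L^2}
&\lesssim\|b\|_{H^{\sigma+1}},\label{comm1}\\
\Big\|[R_\mu,\p_kb\,\p_l]-\sum_q(\p_qb)K^{klq}_\mu\Big\|_{L^2\to L^2}
&\lesssim\|b\|_{H^{\sigma+2}}.\label{comm2}
\end{align}
\end{lemma}

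\begin{proof}
We have $\|\la\zeta\ra^p\hat b\|_{L^1}\lesssim\|b\|_{H^{\sigma+p}}$. So
it suffices to take $b=e^{ix\cdot\zeta}$ and prove the bounds
$O(\la\zeta\ra)$ and $O(\la\zeta\ra^2)$ respectively. Each operator is
then $b$ times a Fourier multiplier. In \eqref{comm1} the symbol has
modulus
\[
\la\xi\ra^{\frac12}\big|\la\xi\ra^{\frac12}-\la\xi+\zeta\ra^{\frac12}\big|
\le\big|\la\xi\ra-\la\xi+\zeta\ra\big|\le|\zeta| .
\]
For \eqref{comm2}, put $\kappa(\xi)=\xi_\mu/\la\xi\ra$ and let
$K^{klq}_\mu$ have symbol $i\xi_k\xi_l\p_q\kappa$. The symbol to be
estimated is
\[
-(\xi_k+\zeta_k)\xi_l\big(\kappa(\xi+\zeta)-\kappa(\xi)\big)
+\xi_k\xi_l\,\zeta\cdot\nabla\kappa(\xi).
\]
If $|\zeta|\le\la\xi\ra/2$, this is $O(|\zeta|^2)$ by Taylor's formula.
Otherwise each of the two terms is $O(|\zeta|^2)$.
\end{proof}

\section{Local smoothing estimates}\label{sec:smoothing}

This section proves the $L^2$ bound. We allow a viscosity term, which
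will be used to construct solutions of linear equations.

\begin{prop}\label{prop:L2}
For each $m$ there is $\eta\in(0,1]$ with the following property. Let
$L$ be an operator \eqref{L} with $[L]\le\eta$, and let $\nu,T\in[0,1]$.
Suppose that $v\in L^\infty H^2$ and $v_t,\ \nu\Delta^2v\in L^\infty L^2$
on $[0,T]$. Then, uniformly in $L$, $\nu$ and $T$,
\begin{equation}\label{L2}
\|v(T)\|_{L^2}\lesssim\|v(0)\|_{L^2}
+\int_0^T\|(L+i\nu\Delta^2)v\|_{L^2}\,dt .
\end{equation}
\end{prop}

\begin{proof}
We write $\la v,w\ra=\operatorname{Re}\int v\cdot\bar w\,dx$ and
$\|v\|=\|v\|_{L^2}$. All implicit constants, including the seminorms of
the pseudodifferential operators below, are independent of $\eta$.

\smallskip
{\em Step 1: The multiplier.} Put $b_0=|h|+|\nabla h|+|V|$ and
\[
\beta_\mu(y)=\sup\{b_0(t,x):\ t\in I,\ |x_\mu-y|\le1\},\qquad
\phi_\mu=(2\eta)^{-\frac12}\,\psi*\sqrt{\beta_\mu},
\]
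where $\psi\ge0$ is a smooth function of integral one supported in
$[-1,1]$. Since $\sum_\mu\|\beta_\mu\|_{L^1}\le\eta$, all derivatives
of $\phi_\mu$ are $O(1)$, and
\begin{equation}\label{weights}
\sum_\mu\int_\R\phi_\mu^2\,dy\le\frac12,\qquad
b_0(t,x)\le2\eta\,\phi_\mu^2(x_\mu)\quad\text{for every }\mu .
\end{equation}
From now on $\phi_\mu$ means $\phi_\mu(x_\mu)$. Define
\[
\Phi_\mu(x)=\int_{-\infty}^{x_\mu}\phi_\mu^2(y)\,dy,\qquad
B=\sum_\mu\Phi_\mu R_\mu,\qquad E=1-\tfrac12(B+B^*).
\]
Then $\|B\|_{L^2\to L^2}\le\frac12$. Hence $E\in\Psi^0$ is a
self-adjoint, time independent operator with
$\frac12\le E\le\frac32$. Differentiating $\la Ev,v\ra$ will produce
the local smoothing term
\[
J(v)=\sum_\mu\|\phi_\mu D_\mu\Lambda^{-\frac12}v\|^2 .
\]

\smallskip
{\em Step 2: First order terms.} Let $b$ be one of $h^{kl}$,
$\p_qh^{kl}$, $iV^l$. We claim that
\begin{equation}\label{first}
|\la bK_1v,K_0v\ra|\lesssim\eta J(v)+\|v\|^2,\qquad
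K_1\in\Psi^1,\ K_0\in\Psi^0 .
\end{equation}
Any $K\in\Psi^{1/2}$ can be written as
\[
K=K\Lambda^{-2}+\sum_\mu\tilde K_\mu D_\mu\Lambda^{-\frac12},\qquad
\tilde K_\mu=KD_\mu\Lambda^{-\frac32}\in\Psi^0 .
\]
In the $\mu$-th term we bound $|b|^{1/2}$ by a multiple of
$\eta^{1/2}\phi_\mu$, using \eqref{weights}. As
$[\phi_\mu,\tilde K_\mu]\in\Psi^{-1}$, this gives
\begin{equation}\label{half}
\big\||b|^{\frac12}Kv\big\|^2\lesssim\eta\,\big(J(v)+\|v\|^2\big).
\end{equation}
The operator $\Lambda$ commutes with complex conjugation, so
\eqref{comm1} holds for real-linear matrices $b$ as well. Therefore
\[
\la bK_1v,K_0v\ra=
\la b\Lambda^{-\frac12}K_1v,\Lambda^{\frac12}K_0v\ra+O(\|v\|^2).
\]
Now \eqref{first} follows from the Cauchy--Schwarz inequality and two
applications of \eqref{half}.

\smallskip
{\em Step 3: The positive commutator.} Put $A=\p_kg^{kl}\p_l$ and
$f=(L+i\nu\Delta^2)v$. Then
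\[
v_t=iAv+i(V^l-\p_kh^{kl})\p_lv-\nu\Delta^2v+iWv-if .
\]
We insert these terms into $\frac d{dt}\la Ev,v\ra=2\la v_t,Ev\ra$.
Since $A$ is symmetric, the first contributes $-\la i[B,A]v,v\ra$. We
have $[B,A]=\sum_\mu([\Phi_\mu,A]R_\mu+\Phi_\mu[R_\mu,A])$. By
\eqref{comm2}, up to an operator bounded on $L^2$,
\[
i[B,A]=\sum_\mu\Big(2\phi_\mu^2D_\mu^2\Lambda^{-1}
+2\phi_\mu^2h^{\mu l}D_lR_\mu
+i\Phi_\mu(\p_qh^{kl})K^{klq}_\mu\Big).
\]
The first summand differs from
$2D_\mu\Lambda^{-1/2}\phi_\mu^2D_\mu\Lambda^{-1/2}$ by an element of
$\Psi^0$, and the other two are covered by \eqref{first}. Thus
\[
\la i[B,A]v,v\ra\ge(2-C\eta)J(v)-C\|v\|^2 .
\]
The first order term in $v_t$ is also covered by \eqref{first}. For the
viscosity term, $[\Delta,E]\in\Psi^1$ gives
\[
\la\Delta^2v,Ev\ra\ge\tfrac12\|\Delta v\|^2-C\|\Delta v\|\|v\|_{H^1}
\ge-C'\|v\|^2 .
\]
Altogether,
\[
\frac d{dt}\la Ev,v\ra+(2-C\eta)J(v)\le C\|v\|^2+C\|v\|\|f\| .
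\]
We fix $\eta$ with $C\eta\le2$ and apply Gr\"onwall's inequality.
\end{proof}

If $g(0)$ is diagonal with entries $\pm1$, the same proof works with
$R_\mu$ replaced by $g^{\mu\mu}(0)R_\mu$. The signature plays no role
elsewhere, so Theorem~\ref{thm:main} holds in that case too.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The linear problem}

We first pass from $L^2$ to the spaces $Z^p_j$.

\begin{prop}\label{prop:linear}
Let $p\ge2$. Suppose that $\hat w$ is supported in $|\xi|\le2^{j+1}$
and that $\|w\|_*$ is small, depending on $p$ but not on $j$. Then for
$v_0,f\in Z^{p+d+1}_j$ the problem
\begin{equation}\label{linear}
P'(w)v=f,\qquad v(0)=v_0,
\end{equation}
has a unique solution $v\in Z^p_j$, and
\begin{equation}\label{linbound}
\|v\|_{Z^p_j}\lesssim\|v_0\|_{Z^{p+d+1}_j}+\|f\|_{Z^{p+d+1}_j}.
\end{equation}
\end{prop}

\begin{proof}
Write $L=P'(w)$. By Lemma~\ref{lem:coef} and Proposition~\ref{prop:L2},
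solutions are unique in $L^\infty H^2$.

\smallskip
{\em Step 1: Derivatives.} Let $2\le q\le p+d+1$. We show that for
$v_0\in H^q$ and $f\in L^\infty H^q$ there is a solution with
\begin{equation}\label{Hq}
\|v\|_{L^\infty H^q_j}\lesssim\|v_0\|_{H^q_j}+\|f\|_{L^\infty H^q_j}.
\end{equation}
First mollify $v_0$ and $f$ in $x$, and replace $L$ by
$L+i\nu\Delta^2$ with $0<\nu\le1$. The spatial derivatives of the
coefficients are all bounded, and $e^{-\nu t\Delta^2}$ gains two
derivatives at the integrable cost $(\nu t)^{-1/2}$. So Duhamel
iteration gives a solution $v$ lying in $C(I;H^\tau)$ for every $\tau$.

Consider the vector $U=(U_\alpha)_{|\alpha|\le q}$, where
$U_\alpha=2^{-j|\alpha|}\p^\alpha v$. When we apply
$2^{-j|\alpha|}\p^\alpha$ to the equation, the Leibniz rule produces
two kinds of additional terms.
\begin{itemize}
\item If exactly one derivative falls on $h$, we get an entry of
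$\nabla h$ times an entry of $\nabla U$.
\item Every other term is an entry of $U$ multiplied by one of
$2^{-jk}\nabla^{k+2}h$, $2^{-jk}\nabla^{k+1}V$, $2^{-jk}\nabla^kW$,
with $0\le k\le q$.
\end{itemize}
Hence
$(\tilde L+i\nu\Delta^2)U=(2^{-j|\alpha|}\p^\alpha f)_{|\alpha|\le q}$,
where $\tilde L$ is a larger system of the form \eqref{L} with the same
metric. Lemma~\ref{lem:coef} shows that $[\tilde L]\lesssim\|w\|_*$,
and Proposition~\ref{prop:L2} yields \eqref{Hq} uniformly in $\nu$.

Now let $\nu$ and the mollification scale tend to zero, and take a
weak-$*$ limit in $L^\infty H^q$. The limit solves the equation and
satisfies \eqref{Hq}. It has the right initial value because the time
derivatives stay bounded in $L^\infty H^{-2}$.

\smallskip
{\em Step 2: Localized data.} Suppose that $v_0$ and $f$ are supported
in the double of a cube $Q\in\Q_j$ with center $x_Q$. Given
$Q'\in\Q_j$, put $\rho=2^{-j}\operatorname{dist}(x_Q,Q')$. We claim
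that
\begin{equation}\label{offdiag}
\|v\|_{L^\infty H^p_j(Q')}\lesssim(1+\rho)^{-d-1}
\big(\|v_0\|_{H^{p+d+1}_j}+\|f\|_{L^\infty H^{p+d+1}_j}\big).
\end{equation}
By \eqref{Hq} we may assume that $\rho\ge2\sqrt d$. Let $\omega_0=1$,
and let $\omega_1,\dots,\omega_{d+1}$ be fixed smooth real functions of
$y=(x-x_Q)/(2^j\rho)$. We take them to vanish for $|y|\le\frac12$, to
equal $1$ for $|y|\ge1$, and to satisfy $\omega_{k-1}=1$ near the
support of $\omega_k$. For $k\ge1$ the function $\omega_kv$ vanishes at
$t=0$, and
\[
L(\omega_kv)=[L,\omega_k](\omega_{k-1}v).
\]
The commutator is a first order operator, each term of which contains a
derivative of $\omega_k$. All such derivatives are
$O(2^{-j}\rho^{-1})$. By Lemma~\ref{lem:coef} the commutator therefore
maps $H^{q+1}_j$ to $H^q_j$ with norm $O(\rho^{-1})$. By uniqueness,
\eqref{Hq} applies to $\omega_kv$ and gives
\[
\|\omega_kv\|_{L^\infty H^q_j}\lesssim
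\rho^{-1}\|\omega_{k-1}v\|_{L^\infty H^{q+1}_j},\qquad q=p+d+1-k .
\]
We chain these $d+1$ inequalities and apply \eqref{Hq} to
$\omega_0v=v$. Since $\omega_{d+1}=1$ on $Q'$, this proves
\eqref{offdiag}.

\smallskip
{\em Step 3: Summation.} Summing \eqref{offdiag} over $Q'$ proves
\eqref{linbound} for localized data. In general we split $v_0$ and $f$
by a smooth partition of unity at scale $2^j$, subordinate to the
doubled cubes, and add the solutions. Finally, $v\in C(I;H^p)$ because
$v\in L^\infty H^{p+1}$ and $v_t\in L^\infty L^2$.
\end{proof}

We will use this proposition only for $p=N$ and $p=N+d+3$.

\subsection{The iteration scheme: uniform bounds}

Start from $u^{(0)}=0$. Given $u^{(j)}$, put $w_j=S_{\le j}u^{(j)}$,
solve
\begin{equation}\label{scheme}
\left\{\begin{array}{l}
P'(w_j)v_j=f_j:=-S_{\le j}P(u^{(j)}),\\[4pt]
v_j(0)=S_ju_0,
\end{array}\right.
\end{equation}
and set $u^{(j+1)}=u^{(j)}+v_j$. With $e_j=e(u^{(j)},w_j,v_j)$ we have
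\[
P(u^{(j+1)})=(1-S_{\le j})P(u^{(j)})+e_j .
\]
Since $P(0)=0$ and $S_{\le j}S_{\le j-1}=S_{\le j-1}$, induction gives
\begin{equation}\label{residual}
P(u^{(j+1)})=e_j+(1-S_{\le j})\sum_{k<j}e_k .
\end{equation}
Consequently $f_0=0$, and
\begin{equation}\label{fj}
f_j=-S_{\le j}e_{j-1}-S_j\sum_{k<j-1}e_k,\qquad j\ge1 .
\end{equation}

Let $\epsilon=\|u_0\|_{l^1H^s}$, and define
\[
a_j=2^{js}\|S_ju_0\|_{l^1_jL^2},\qquad
c_j=\sum_{k\le j}2^{-\frac{j-k}2}a_k .
\]
Then $a_j\le c_j$ and $\|c\|_{\ell^2}\le4\epsilon$. Also
$c_k\le2^{(j-k)/2}c_j$ for $k\le j$.

\begin{prop}\label{prop:iteration}
There is a constant $C_0$ such that, if $\epsilon$ is small enough, all
the iterates exist and
\begin{equation}\label{envelope}
2^{js}\|v_j\|_{Z^N_j}\le C_0c_j .
\end{equation}
\end{prop}

\begin{proof}
Assume this for all indices $k<j$. Below we take $C_0\epsilon$ small,
and the implicit constants do not depend on $C_0$. By \eqref{control}
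and $\sigma+r<s$,
\begin{equation}\label{small}
\|w_j\|_*\lesssim\|u^{(j)}\|_*\lesssim C_0\epsilon ,
\end{equation}
so Proposition~\ref{prop:linear} applies to $P'(w_j)$. By \eqref{sob},
\[
\|\nabla^pv_k\|_\infty\lesssim
C_0\epsilon\,2^{k(p-r)}2^{-k(s-\frac d2-r)},\qquad p\le n+r,\ k<j .
\]
The last factor is summable in $k$, and therefore
$\|\nabla^pu^{(k)}\|_\infty\lesssim C_0\epsilon\,2^{k\max(p-r,0)}$.
These are the hypotheses of Lemma~\ref{lem:error}(a) at scale $2^k$.
Hence
\begin{equation}\label{ek}
\|e_k\|_{Z^n_k}\lesssim C_0\epsilon\|v_k\|_{Z^N_k}
\le C_0^2\epsilon\,2^{-ks}c_k,\qquad k<j .
\end{equation}
Now we use \eqref{fj}, Lemma~\ref{lem:Z}(b) and $n\ge s+1$. For any
fixed $p$,
\[
2^{js}\|f_j\|_{Z^p_j}\lesssim
2^{js}\sum_{k<j}2^{-n(j-k)}\|e_k\|_{Z^n_k}
\lesssim C_0^2\epsilon\sum_{k<j}2^{-(j-k)}c_k
\lesssim C_0^2\epsilon\,c_j .
\]
Also $2^{js}\|S_ju_0\|_{Z^p_j}\lesssim a_j$. As $p$ is arbitrary, the
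loss of derivatives in \eqref{linbound} does no harm. Thus $v_j$
exists, and
\[
2^{js}\|v_j\|_{Z^N_j}\le C_1(1+C_0^2\epsilon)c_j
\]
with $C_1$ independent of $j$ and $C_0$. The induction closes if we
take $C_0=2C_1$ and then $\epsilon$ small.
\end{proof}

\subsection{The iteration scheme: convergence}

By \eqref{envelope} and Lemma~\ref{lem:Z}(c), the iterates converge in
$C(I;l^1H^s)$ to $u=\sum v_j$, with
\[
\|u\|_{L^\infty l^1H^s}\lesssim\epsilon,\qquad
u(0)=\sum_jS_ju_0=u_0 .
\]
By \eqref{ek} the series $\sum e_k$ converges absolutely in $C(I;L^2)$.
So \eqref{residual} shows that $P(u^{(j)})\to0$ in $C(I;L^2)$. The
spatial terms of $P(u^{(j)})$ converge in $C(I;L^2)$, since
$u^{(j)}\to u$ in $C(I;H^s)$. Hence $P(u)=0$, which proves existence.
From \eqref{small} we also get $\|u\|_*\lesssim\epsilon$.

\subsection{Uniqueness via weak Lipschitz dependence}

Let $\tilde u\in C([0,T];H^s)$ be any solution, and put
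$v=\tilde u-u$. By \eqref{error},
\[
P'(u)v=-e(u,u,v).
\]
The operator on the left involves only the solution $u$ that we have
constructed, so $[P'(u)]\lesssim\epsilon$ by Lemma~\ref{lem:coef}.
Proposition~\ref{prop:L2} and Lemma~\ref{lem:error}(b) give
\[
\|v(t)\|_{L^2}\lesssim\|v(0)\|_{L^2}+C\int_0^t\|v(t')\|_{L^2}\,dt',
\]
where $C$ depends on $\|\tilde u\|_{L^\infty H^s}$. By Gr\"onwall's
inequality, $\tilde u=u$ whenever $\tilde u(0)=u_0$.

\subsection{Continuous dependence on the initial data}

Let $\tilde u_0\to u_0$ in $l^1H^s$ along a sequence in the small ball,
and mark with a tilde the objects built from $\tilde u_0$. We first
show by induction that $\tilde v_j\to v_j$ in $Z^N_j$ for each fixed
$j$.

Suppose that this holds for all $k<j$. Then $\tilde u^{(k)}\to u^{(k)}$
in $C(I;H^N)$ for $k\le j$. Hence the coefficients of $P'(\tilde w_j)$
converge uniformly, together with each of their spatial derivatives.
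For $k<j$, the coefficients in the integral formula \eqref{error} for
$\tilde e_k$ also converge uniformly, so $\tilde e_k\to e_k$ in
$Z^0_k$. By \eqref{fj} and Lemma~\ref{lem:Z}(b), $\tilde f_j\to f_j$
and $S_j\tilde u_0\to S_ju_0$ in $Z^p_j$ for every $p$. Now
\[
P'(\tilde w_j)(\tilde v_j-v_j)=\tilde f_j-f_j
-\big(P'(\tilde w_j)-P'(w_j)\big)v_j .
\]
Proposition~\ref{prop:linear} with $p=N+d+3$ shows that
$v_j\in Z^{N+d+3}_j$, so the right hand side tends to zero in
$Z^{N+d+1}_j$. The same proposition with $p=N$ completes the induction.

Finally, \eqref{sum} and \eqref{envelope} give, for every $j_0$,
\[
\|\tilde u-u\|_{L^\infty l^1H^s}^2\lesssim
\sum_{j\le j_0}2^{2js}\|\tilde v_j-v_j\|_{Z^N_j}^2
+\sum_{j>j_0}(\tilde c_j^{\,2}+c_j^2).
\]
Since $\tilde c\to c$ in $\ell^2$, the upper limit of the left hand
side is at most $C\sum_{j>j_0}c_j^2$. Letting $j_0\to\infty$ proves
continuity and completes the proof of Theorem~\ref{thm:main}. \qed

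\end{document}
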